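# Exact Washington–Sinnott formulas for towers of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ne\ell$ be primes. We determine the $p$-part of the Jacobian in every $\mathbb Z_\ell^d$-tower of graphs, possibly ramified. Its exponent is bounded, and each cyclic factor eventually has multiplicity an integer polynomial in $\ell^n$. This replaces the best known estimate for the $p$-adic valuation of the number of spanning trees by an exact formula. We extend the formula to towers involving several primes, classify the unramified $\mathbb Z_\ell^d$-towers in which only finitely many prime divisors occur, and show that the conclusions fail in non-abelian towers.

## 1. Introduction

### Setting

Let $X$ be a finite connected graph with vertex set $V$ and edge set $E\neq\emptyset$. Loops and multiple edges are allowed. Orient each edge $e$ from $e^-$ to $e^+$. The cokernel of the Laplacian is $\operatorname{Pic}X$. Its degree-zero part $\operatorname{Jac}X$ is its torsion subgroup, and has order $\kappa(X)$, the number of spanning trees.

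Let $G$ be a profinite group, $\alpha:E\to G$ a map (the *voltage*), and $I_w\le G$ a closed subgroup for each $w\in V$. For a finite quotient $Q$ of $G$, let $\bar I_w$ be the image of $I_w$ in $Q$. The graph $X_Q$ has vertices $(w,\sigma\bar I_w)$ and, for each $(e,\sigma)\in E\times Q$, an edge joining $(e^-,\sigma\bar I_{e^-})$ to $(e^+,\sigma\alpha(e)\bar I_{e^+})$.

We call $(X_Q)$ a *$G$-tower* if all the $X_Q$ are connected. It is *unramified* if all the $I_w$ are trivial. Every tower of Galois covers has this form (see [GV] and [Kat, §3.1]). Covering maps induce surjections on Jacobians.

With $E_{w,w'}$ denoting the matrix units, put
$$M=\sum_{e\in E}\Big(E_{e^-,e^-}+E_{e^+,e^+}-[\alpha(e)]E_{e^-,e^+}-[\alpha(e)]^{-1}E_{e^+,e^-}\Big)\in \mathrm{Mat}_V(\mathbb Z[G]).$$
When $G=\mathbb Z_\ell^d$ with $d\geq 1$, write $X_n=X_{G/\ell^nG}$ and $\kappa_n=\kappa(X_n)$. Let $f\in\mathbb Z[G]$ be the principal minor of $M$ on $\{w:I_w=0\}$, so that $f=\det M$ in the unramified case. For $F\in \mathbb Z[G]$, let $\mu(F)$ be the least $p$-adic valuation of a coefficient of $F$.

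### Previous results

For unramified $\mathbb Z_\ell$-towers and $p\neq\ell$, Lei and Vallières [LV, Theorem A] proved that $\operatorname{ord}_p\kappa_n=\mu(f)\ell^n+\nu$ for large $n$. This is an analogue of the theorem of Washington and Sinnott [Wa2, Si]. The strongest extension I know of is due to Lei and Müller [LM, Theorem B]. For unramified $\mathbb Z_\ell^d$-towers, including towers of digraphs, they proved
$$\operatorname{ord}_p\kappa_n=\mu(f)\ell^{dn}+O(\ell^{(d-1)n}).\tag{1}$$

Exact formulas in higher rank were known for $p=\ell$, by DuBose–Vallières [DV], Kleine–Müller [KM] and, with ramification, Kataoka [Kat]. Pengo and Vallières [PV] treated all primes $p$ and all finite layers of a $\mathbb Z$-cover, that is, rank one with integer voltages.

Lei and Vallières also determined when the number $\omega(\kappa_n)$ of prime divisors is unbounded, assuming $d=1$ and integer voltages [LV, Theorem B]. Their last example has voltages $\sqrt{17},5\in\mathbb Z_2$, and for it they give only numerical evidence.

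### New results

Put $c(p)=\operatorname{ord}_\ell(p^{\ell-1}-1)$ if $\ell$ is odd, and $c(p)=\operatorname{ord}_2(p^2-1)$ if $\ell=2$. Put $D=\prod_{w\in V}2\deg w$.

**Theorem 1.** *For every $\mathbb Z_\ell^d$-tower, possibly ramified, there is an integer $r\ge 0$ such that the following hold for every prime $p\ne\ell$.*

**(a)** *There are $P_1,\dots,P_{k_0}\in\mathbb Z[t]$ of degree at most $d$ such that*
$$\operatorname{Jac}(X_n)\otimes\mathbb Z_p\;\cong\;\bigoplus_{k=1}^{k_0}(\mathbb Z/p^k)^{P_k(\ell^n)}\qquad\text{for all }n\ge c(p)+r.$$
*In particular $\operatorname{ord}_p\kappa_n=P(\ell^n)$ in this range, where $P=\sum_k kP_k\in\mathbb Z[t]$.*

**(b)** *For all $n$, the exponent of $\operatorname{Jac}(X_n)\otimes\mathbb Z_p$ is at most $D^{\varphi(\ell^{c(p)})}$. This bound depends only on $X$, $\ell$ and $p$.*

**(c)** *The coefficient of $t^d$ in $P$ is $\mu(f)$. If the tower is unramified and $d\ge2$, the coefficient of $t^{d-1}$ is*
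$$\sum_C\big(\mu_C-\mu(f)\big),\qquad \mu_C=\min_{\chi\in C}\operatorname{ord}_p\chi(f).$$
*Here $C$ runs over the distinct "hyperplanes" $\{\chi:\chi(a)=\zeta\}$ of finite-order characters, with $a\in G\setminus\ell G$ and $\zeta$ an $\ell$-power root of unity. Only finitely many terms are nonzero.*

**(d)** *Let $A$ be any matrix over $\mathbb Z[\mathbb Z_\ell^d]$. Then (a) also holds for the torsion subgroup of the cokernel of $A$ over $\mathbb Z[(\mathbb Z/\ell^n)^d]$, with $r$ depending only on $A$. If $A$ is square and $\det A\ne0$, the coefficient of $t^d$ in $P$ is $\mu(\det A)$.*

Part (d) gives exact formulas for the Picard and Bowen–Franks groups of the digraph towers in [LM], without the non-vanishing hypothesis imposed there on the latter.

The next theorem is a higher-rank graph analogue of Friedman's theorem [Fr]. The prime $p$ may divide the covering degrees.

**Theorem 2.** *Let $T$ be a finite set of primes, let $G=\prod_{\ell\in T}\mathbb Z_\ell^{d_\ell}$ with all $d_\ell\geq1$, and put $G_{\mathbf n}=\prod_{\ell\in T}(\mathbb Z/\ell^{n_\ell})^{d_\ell}$. Consider a $G$-tower, possibly ramified, and any prime $p$. Once all the $n_\ell$ exceed a constant, $\operatorname{ord}_p\kappa(X_{G_{\mathbf n}})$ is a polynomial with rational coefficients in the numbers $\ell^{n_\ell}$ and, if $p\in T$, in $n_p$. Its degree is at most $d_\ell$ in $\ell^{n_\ell}$ and at most $1$ in $n_p$.*

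We then remove both restrictions from [LV, Theorem B].

**Theorem 3.** *Consider a $\mathbb Z_\ell^d$-tower.*

**(a)** *Suppose it is unramified. If $d=1$ and $f=\gamma(2-[a]-[-a])$ with $\gamma\in\mathbb Z_{>0}$ and $a\in\mathbb Z_\ell^\times$, then $\kappa_n=\kappa_0\gamma^{\ell^n-1}\ell^n$. In every other case $\omega(\kappa_n)\to\infty$, and the largest prime factor of $\kappa_n$ is $\gg\ell^{n/(\ell-1)}$ for large $n$.*

**(b)** *A prime $p\ne\ell$ divides some $\kappa_n$ if and only if it divides $\kappa_{c(p)+r+d}$. The number of such primes up to $x$ is $O(x^{d/(d+1)}/\log x)$.*

In particular, $\omega(\kappa_n)\to\infty$ in the last example of [LV].

Finally, commutativity cannot be dropped from Theorem 1.

**Theorem 4.** *Let $G$ be a compact $\ell$-adic Lie group and let $p\ne\ell$.*

**(a)** *If the Lie algebra of $G$ has a non-abelian solvable subalgebra, there is an unramified $G$-tower in which $\operatorname{Jac}(X_Q)\otimes\mathbb Z_p$ has unbounded exponent. For solvable $G$, the exponent is bounded in every unramified $G$-tower if and only if $G$ is virtually abelian.*

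*Now let $G$ be the Heisenberg group over $\mathbb Z_\ell$, and let $\kappa_n=\kappa(X_Q)$ for $Q$ the Heisenberg group over $\mathbb Z/\ell^n$.*

**(b)** *If $\ell$ and $p$ are odd, there is an unramified $G$-tower with $\operatorname{ord}_p\kappa_n=\frac{2\ell}{\ell+1}\ell^{3n}+O(\ell^{2n})$. The leading coefficient is not an integer.*

**(c)** *If $\ell=7$, there are an unramified $G$-tower and $P\in\mathbb Z[t]$ of degree at most $2$ such that, for large $n$,*
$$\operatorname{ord}_3\kappa_n=P(7^n)+12\sum_{j=1}^n7^{2j-1}\big(2+\operatorname{ord}_3(j+1)\big).$$
*This is not eventually a polynomial in $7^n$ and $n$. Nor is it of the form $\mu7^{3n}+O(7^{2n})$, so even the analogue of (1) fails.*

### Sources of the ideas

Lemma 5 is a valuation-theoretic form of the idea behind [Wa2, Si], which [LM] uses for generic characters. Here it is used to determine the Smith form at *every* character from a finite amount of data. Counting characters on torsion cosets follows the approach of Sarnak and Adams [SA] to Betti numbers. A non-explicit form of Theorem 1(b) can also be deduced from Tate–Voloch [TV].

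Comparing archimedean and $p$-adic growth, as in Theorem 3(a), goes back to Washington [Wa1]. The cancellation behind Theorem 4 is a $p$-adic counterpart of the one in Kammeyer's counterexample to determinant approximation [Kam].

**Conventions.** Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and in $\overline{\mathbb Q}_p$. Write $v=\operatorname{ord}_p$, and $\boldsymbol\mu_m$ for the group of $m$-th roots of unity. Characters of profinite groups are continuous and of finite order. An empty determinant equals $1$.

## 2. Decomposing the Laplacian

Let $G$ be abelian and $Q$ a finite quotient, and put $i_w=|\bar I_w|$. For a character $\chi$ of $Q$, let $V_\chi=\{w:\chi(I_w)=1\}$. Let $M_\chi$ be the principal submatrix of $\chi(M)$ on $V_\chi$.

The $\chi$-eigenfunctions on the vertices of $X_Q$ are the functions $(w,\sigma)\mapsto u_w\chi(\sigma)$ with $u_w=0$ for $w\notin V_\chi$. Each half-edge at $w$ has $i_w$ lifts at a given vertex above $w$. For $w\in V_\chi$ these lifts contribute equally to the Laplacian of such a function. So the Laplacian acts on this eigenspace by $\operatorname{diag}(i_w)M_\chi$. Since $X_Q$ is connected, $\det M_\chi\ne0$ for $\chi\ne1$.

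Suppose $p\nmid|Q|$. Then the eigenspace decomposition holds over $\mathcal O=\mathbb Z_p[\boldsymbol\mu_{|Q|}]$, a discrete valuation ring with uniformizer $p$ in which the $i_w$ are units. Hence
$$\operatorname{Jac}(X_Q)\otimes\mathcal O\cong\bigoplus_\chi(\operatorname{coker}M_\chi)_{\rm tors}.\tag{2}$$

For every $Q$ we have
$$|Q|\,\kappa(X_Q)=\kappa(X)\prod_{w\in V}i_w^{\,|Q|/i_w}\prod_{\chi\ne1}\det M_\chi.\tag{3}$$
Indeed, by the matrix-tree theorem, the nonzero Laplacian eigenvalues of $X_Q$ have product $\kappa(X_Q)|Q|\sum_w i_w^{-1}$. For the trivial character, the product of the nonzero eigenvalues is the sum of the principal minors of size $|V|-1$ of $\operatorname{diag}(i_w)M_1$. This sum is $\kappa(X)(\prod_w i_w)\sum_w i_w^{-1}$. Finally, each $w$ lies in $V_\chi$ for exactly $|Q|/i_w$ characters $\chi$.

## 3. Types of characters

Let $G=\prod_{\ell\in T}\mathbb Z_\ell^{d_\ell}$ and $S=T\setminus\{p\}$. An *$S$-number* is a positive integer all of whose prime factors lie in $S$. An *$S$-character* is a character whose order is an $S$-number.

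Choose a power $q>1$ of $p$ with $q\equiv1\pmod\ell$ for all $\ell\in S$, and with $q\equiv1\pmod4$ if $2\in S$. Let $m$ be the largest $S$-number dividing $q-1$. When $S=\{\ell\}$ we take $q=p^{\ell-1}$, or $q=p^2$ if $\ell=2$, so that $m=\ell^{c(p)}$. The field $\mathcal K=\mathbb Q_p(\boldsymbol\mu_{q-1},\boldsymbol\mu_{p^\infty})$ has residue field $\mathbb F_q$.

**Lemma 5.** *Let $\xi_1,\dots,\xi_s$ be roots of unity whose orders are $S$-numbers and which lie in distinct cosets of $\boldsymbol\mu_m$. Then $v(\sum \beta_i\xi_i)=\min v(\beta_i)$ for all $\beta_i\in\mathcal K$.*

*Proof.* Choose an $S$-number $t$ such that all the $\xi_i$ lie in $\boldsymbol\mu_{mt}=\langle\eta\rangle$. For $\ell\in S$ we have $\operatorname{ord}_\ell(q^j-1)=\operatorname{ord}_\ell m+\operatorname{ord}_\ell j$. So $q$ has order $t$ modulo $mt$, and the reduction of $\eta$ has degree $t$ over $\mathbb F_q$.

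Write $\xi_i=\epsilon_i\eta^{j_i}$ with $\epsilon_i\in\boldsymbol\mu_m$ and $0\le j_i<t$. The $j_i$ are distinct, so the reductions of the $\xi_i$ are linearly independent over $\mathbb F_q$. If the $\beta_i$ are not all zero, divide by one of least valuation and reduce. ∎

Fix a finite set $B\subset G\setminus\{0\}$ containing

- every difference $g-g'$ of two distinct elements in the support of one minor of $M$, and
- a set of topological generators of each nonzero $I_w$.

This set does not depend on $p$. The *type* of an $S$-character $\chi$ is the set $B_\chi=\{b\in B:\chi(b)\in\boldsymbol\mu_m\}$ together with the restriction of $\chi$ to $B_\chi$. There are finitely many types. We call $\chi$ *generic* if $B_\chi=\emptyset$.

**Lemma 6.** *Let $F$ be a minor of $M$ and let $\chi$ be an $S$-character.*

1. *For a fixed character $\psi$ of $p$-power order, $v((\chi\psi)(F))$ and $V_{\chi\psi}$ depend only on the type of $\chi$.*
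2. *If $\chi$ is generic, then $v(\chi(F))=\mu(F)$ and $V_\chi=\{w:I_w=0\}$.*
3. *If $\chi(F)\ne0$, then $p^{v(\chi(F))}\le D^{\varphi(m)}$.*

*Proof.* Write $F=\sum F_g[g]$. Partition its support into classes $J$ by the relation $\chi(g-g')\in\boldsymbol\mu_m$, and choose $g_J\in J$. Then
$$(\chi\psi)(F)=\sum_J\beta_J\,\chi(g_J),\qquad \beta_J=\sum_{g\in J}F_g\,\psi(g)\,\chi(g-g_J)\in\mathcal K.$$
By Lemma 5, its valuation is $\min_Jv(\beta_J)$. The type of $\chi$ determines the partition and the numbers $\beta_J$. It also determines whether $\chi$ kills the chosen generators of $I_w$. Since $V_{\chi\psi}=V_\chi\cap V_\psi$, this proves the first claim.

For generic $\chi$, all classes are singletons and no generator is killed. This proves the second claim.

For the third, take $\psi=1$. The absolute values of the coefficients in row $w$ of $M$ sum to at most $2\deg w$, so $\sum|F_g|\le D$. Some $\beta_J\in\mathbb Z[\boldsymbol\mu_m]$ is nonzero. Its norm to $\mathbb Q$ is a nonzero integer of absolute value at most $D^{\varphi(m)}$, whose valuation is at least $v(\beta_J)\ge v(\chi(F))$. ∎

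**Lemma 7.** *There is an integer $r$, depending only on $G$ and $B$, with the following property. When $n_\ell\ge\operatorname{ord}_\ell m+r$ for all $\ell\in S$, the number of $S$-characters of $G_{\mathbf n}$ of a given type is an integer polynomial in $(\ell^{n_\ell})_{\ell\in S}$, of degree at most $d_\ell$ in $\ell^{n_\ell}$. If $G=\mathbb Z_\ell^d$ with $\ell\neq p$ and the type is not generic, the degree is at most $d-1$.*

*Proof.* The indicator function of the type $(B_0,\theta_0)$ is
$$\prod_{b\in B_0}\mathbf 1_{\chi(b)=\theta_0(b)}\prod_{b\in B\setminus B_0}\Big(1-\sum_{\zeta\in\boldsymbol\mu_m}\mathbf 1_{\chi(b)=\zeta}\Big).$$
After expanding, it suffices to count the solutions of a system $\chi(b)=\theta(b)$ for $b\in B'$, where $B_0\subseteq B'\subseteq B$ and $\theta(b)\in\boldsymbol\mu_m$. This count is a product over $\ell\in S$.

Fix $\ell$, and let $L\subseteq\mathbb Z_\ell^{d_\ell}$ be the $\mathbb Z_\ell$-span of the $\ell$-components of $B'$. Choose a basis $(g_i)$ of $\mathbb Z_\ell^{d_\ell}$ such that $L=\bigoplus_{i\le s}\mathbb Z_\ell\,\ell^{e_i}g_i$.

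If no character at any level solves the $\ell$-part of the system, the count is $0$. Otherwise that part prescribes the restriction of $\chi$ to $L$, with values in $\boldsymbol\mu_m$. It is then equivalent to equations $\chi(g_i)^{\ell^{e_i}}=\theta_i$ for $i\le s$, where $\theta_i\in\boldsymbol\mu_m$ has $\ell$-power order. For $n_\ell\ge\operatorname{ord}_\ell m+\max e_i$, the number of solutions is exactly
$$\ell^{\,e_1+\dots+e_s}\,\ell^{(d_\ell-s)n_\ell}.\tag{4}$$
Take $r\ge0$ to bound all the $e_i$, for all $B'\subseteq B$ and all $\ell\in T$. In the last assertion, $B'\ne\emptyset$ forces $s\ge1$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**(a), (b).** Let $m_k(\chi)$ be the number of elementary divisors of $M_\chi$ with valuation $k$. These numbers are determined by the valuations of the minors of $M_\chi$. By Lemma 6(1), they depend only on the type of $\chi$.

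By (2), the multiplicity of $\mathbb Z/p^k$ in $\operatorname{Jac}(X_n)\otimes\mathbb Z_p$ is $\sum_\chi m_k(\chi)$, the sum being over the characters of $G/\ell^nG$. Grouping the characters by type and applying Lemma 7 gives (a).

The length of $(\operatorname{coker}M_\chi)_{\rm tors}$ is the valuation of some nonzero minor of $M_\chi$. So Lemma 6(3) gives (b).

**(c).** By Lemma 7, all but $O(\ell^{(d-1)n})$ characters are generic. Each generic character contributes $\mu(f)$ to $v(\kappa_n)$, and the other contributions are bounded. This gives the coefficient of $t^d$.

Now let the tower be unramified and $d\ge2$. Let $C=\{\chi:\chi(a)=\zeta\}$ be a hyperplane, and write $G=\mathbb Z_\ell a\oplus G'$. Restriction identifies $C$ with the character group of $G'$. Substituting $\zeta^j$ for $[ja]$ turns $f$ into an element $f_C\in\mathbb Z[\zeta][G']$ with $\chi(f)=\chi(f_C)$ for $\chi\in C$. We have $f_C\ne0$, since $C$ contains nontrivial characters.

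The least valuation of a coefficient of $f_C$ is a lower bound for $v(\chi(f))$ on $C$. Apply Lemma 5 with $q$ replaced by a power for which $\zeta\in\mathcal K$, and apply (4) to $G'$. This shows that the bound is attained by all but $O(\ell^{(d-2)n})$ of the $\ell^{(d-1)n}$ characters of $G/\ell^nG$ in $C$, for large $n$. In particular, the bound equals $\mu_C$.

The non-generic characters lie in a finite family $\mathcal C$ of hyperplanes. By (4), two distinct hyperplanes share $O(\ell^{(d-2)n})$ characters of $G/\ell^nG$. Therefore $\mu_C=\mu(f)$ for $C\notin\mathcal C$, and
$$\sum_{\chi\ne1}\big(v(\chi(f))-\mu(f)\big)=\ell^{(d-1)n}\sum_{C\in\mathcal C}\big(\mu_C-\mu(f)\big)+O(\ell^{(d-2)n}).$$
Together with (3), this proves (c).

**(d).** Over $\mathcal O$, the cokernel is $\bigoplus_\chi\operatorname{coker}\chi(A)$. Define $B$ using the minors of $A$. The proofs of (a) and of the first assertion of (c) then apply with $\chi(A)$ in place of $M_\chi$. ∎

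**Example.** Let $\ell$ be odd and let $X_n$ be the $\ell^n\times\ell^n$ torus grid. Then
$$f=4-x-x^{-1}-y-y^{-1}\equiv(x+y)(1+x^{-1}y^{-1})\pmod 2.$$
On the two hyperplanes $y=x^{\pm1}$ we have $f=2(2-x-x^{-1})$. Hence $\operatorname{Jac}(X_n)\otimes\mathbb Z_2\cong(\mathbb Z/2)^{2\ell^n-2}$. Here all the growth lies inside the error term of (1).

### Proof of Theorem 2

If $p\notin T$, the proof of Theorem 1(a) applies unchanged. So let $p\in T$ and put $\Gamma=\mathbb Z_p^{d_p}$. We use the following result ([Mo, Theorem 5.6]; see also [Kat, §2.1]).

> **Monsky's theorem.** Let $F\in\mathbb Z_p[[\Gamma]]$. Let $\Psi$ be a finite Boolean combination of sets of characters of the form $\{\psi:\psi(I)=1\}$, with $I\le\Gamma$ closed. Consider $\sum v(\psi(F))$, summed over the characters $\psi\in\Psi$ of $\Gamma/p^n\Gamma$ with $\psi(F)\ne0$. For large $n$ this is a rational polynomial in $p^n$ and $n$, of total degree at most $d_p$ and of degree at most $1$ in $n$.

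Take valuations in (3) with $Q=G_{\mathbf n}$. First, $v(|Q|)=d_pn_p$. Next, let $s_{w,\ell}$ be the rank of the $\ell$-component of $I_w$. By the elementary divisor theorem, $i_w$ is a constant multiple of $\prod_\ell\ell^{s_{w,\ell}n_\ell}$ when all the $n_\ell$ are large. So $(|Q|/i_w)\,v(i_w)$ is a polynomial of the required form.

Every character of $Q$ is uniquely a product $\chi\psi$ of an $S$-character $\chi$ and a character $\psi$ of $\Gamma/p^{n_p}\Gamma$. It remains to treat
$$\sum_\chi Z(\chi,n_p),\qquad\text{where }Z(\chi,n_p)=\sum_{\psi:\ \chi\psi\ne1}v(\det M_{\chi\psi}).$$
By Lemma 6(1), the function $Z(\chi,\cdot)$ depends only on the type of $\chi$. There are finitely many types, and Lemma 7 counts the characters of each. So it suffices to show, for each fixed $\chi$, that $Z(\chi,n)$ is eventually a polynomial as in Monsky's theorem.

Partition the characters $\psi$ according to the set $W=V_{\chi\psi}$. Each part is a set $\Psi$ allowed in Monsky's theorem. Let $F$ be the principal minor of $M$ on $W$. Applying $\chi$ to the prime-to-$p$ component of $G$ turns $F$ into an element $F_\chi\in\mathbb Z_p[\chi][\Gamma]$. Put
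$$\tilde F=\prod_{\sigma\in\operatorname{Gal}(\mathbb Q_p(\chi)/\mathbb Q_p)}\sigma F_\chi\in\mathbb Z_p[\Gamma].$$
Since $\mathbb Q_p(\chi)/\mathbb Q_p$ is unramified, each $\sigma$ extends to an automorphism fixing $\boldsymbol\mu_{p^\infty}$. Thus, for $\psi\in\Psi$,
$$v(\psi(\tilde F))=[\mathbb Q_p(\chi):\mathbb Q_p]\;v(\det M_{\chi\psi}).$$
Both sides are infinite exactly when $\chi\psi=1$. Monsky's theorem applied to $\tilde F$ and $\Psi$ completes the proof. ∎

## 5. Proof of Theorem 3

### Part (a)

In the unramified case, (3) reads $\ell^{dn}\kappa_n=\kappa_0\prod_{\chi\ne1}\chi(f)$. The formula in the exceptional case follows, because $\prod_{\chi\neq1}|1-\chi(a)|^2=\ell^{2n}$.

Changing $\alpha$ by a coboundary changes neither $f$ nor the isomorphism classes of the $X_n$. So we may assume that $\alpha$ vanishes on a spanning tree. Let $H\cong\mathbb Z^\rho$ be the abstract subgroup of $G$ generated by the voltages. By connectedness $H$ is dense in $G$, so $\rho\ge d$. We regard $f\in\mathbb Z[H]$ as a function on the torus $\widehat H=\operatorname{Hom}(H,S^1)$.

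For $\theta\in\widehat H$ we have $\theta(M)=\partial^*\partial$, where $(\partial u)(e)=u(e^-)-\theta(\alpha(e))u(e^+)$. The minor of $\partial$ on the spanning tree together with one further edge $e$ has absolute value $|1-\theta(\alpha(e))|$. By the Cauchy–Binet formula,
$$f(\theta)\ge|1-\theta(\alpha(e))|^2\qquad\text{for all }e\in E.\tag{5}$$
So $f\ge0$, and its only zero on $\widehat H$ is $\theta=1$.

Write $f=\gamma g$, where $\gamma>0$ is the greatest common divisor of the coefficients. Let $\mathrm m(g)=\int_{\widehat H}\log|g|\ge0$ be the Mahler measure of $g$.

*Step 1: if $\mathrm m(g)=0$, then $\rho=1$ and the tower is exceptional.*

By Boyd's theorem [Bo], an integer Laurent polynomial of Mahler measure zero is, up to sign and a monomial, a product of cyclotomic polynomials evaluated at nonconstant monomials. There is at least one such factor in $g$, since $g(1)=0$. Each factor vanishes on a subset of $\widehat H$ of dimension $\rho-1$. Hence $\rho=1$, so $d=1$ and $H=\mathbb Za$ with $a\in\mathbb Z_\ell^\times$.

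Since $\theta=1$ is the only zero, $g=\pm[ja](1-[a])^k$ with $j\in\mathbb Z$ and $k\ge1$. Inequality (5) gives $k\le2$. Non-negativity then forces $k=2$ and $g=2-[a]-[-a]$.

*Step 2: the case $d=1$ and $\mathrm m(g)>0$.*

Let $N_n\in\mathbb Z_{>0}$ be the product of $\chi(g)$ over the characters $\chi$ of order exactly $\ell^n$. For $0\ne h\in H$, the average of $\chi(h)$ over these characters vanishes once $n\ge\operatorname{ord}_\ell h+2$. By Weyl's criterion, they equidistribute in $\widehat H$.

Choose a voltage $h$ that is an $\ell$-adic unit. Define $u(\theta)=\log\big(f(\theta)/|1-\theta(h)|^2\big)$ if $\theta(h)\ne1$, and $u(\theta)=0$ otherwise. By (5), $u$ is non-negative and lower semicontinuous. Its integral is $\log\gamma+\mathrm m(g)$. Its average over the characters of order $\ell^n$ is $\log\gamma+(\log N_n-2\log\ell)/\varphi(\ell^n)$. The portmanteau theorem therefore gives
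$$\liminf_{n\to\infty}\frac{\log N_n}{\varphi(\ell^n)}\ge\mathrm m(g)>0.$$

On the other hand, $\operatorname{ord}_\ell N_n$ is bounded. Indeed, the elements of the support of $g$ are distinct modulo a large power of $\ell$, so $g$ has nonzero image in $\mathbb F_\ell[[\mathbb Z_\ell]]$. By Weierstrass preparation in $\mathbb Z_\ell[[\mathbb Z_\ell]]\cong\mathbb Z_\ell[[t]]$, $\operatorname{ord}_\ell N_n$ is eventually the Weierstrass degree of $g$.

So for every large $n$, some prime $p\ne\ell$ divides $N_n$, and hence divides $\kappa_n$. The choice of $r$ in Lemma 7 ensures that $\operatorname{ord}_\ell b\le r$ for all $b\in B$. If $n>c(p)+r$, every character of order $\ell^n$ would be generic, and Lemma 6(2) would give $p\nmid N_n$. Thus $c(p)\ge n-r$.

For odd $\ell$ this gives $p^{\ell-1}>\ell^{n-r}$. For $\ell=2$ it gives $p\equiv\pm1\pmod{2^{n-r-1}}$. In both cases $p\gg\ell^{n/(\ell-1)}$. Since $\kappa_n\mid\kappa_{n+1}$, it follows that $\omega(\kappa_n)\to\infty$.

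*Step 3: the case $d\ge2$.*

The homomorphisms $G\to\mathbb Z_\ell$ that kill a given nonzero element form a Haar null set. Since $H$ is countable, some surjection $\pi:G\to\mathbb Z_\ell$ is injective on $H$. The voltage $\pi\circ\alpha$ defines a $\mathbb Z_\ell$-tower $(X_n')$ whose voltages generate a group of rank $\rho\ge2$. By Step 1 its Mahler measure $\mathrm m(g)$ is positive, so Step 2 applies to it. Since $\kappa(X_n')\mid\kappa_n$, the result follows. ∎

### Part (b)

Suppose $p\nmid\kappa_{c(p)+r+d}$. Then $P(\ell^n)=0$ for the $d+1$ integers $n$ with $c(p)+r\le n\le c(p)+r+d$. So $P=0$, and $p$ divides no $\kappa_n$. This proves the first assertion.

Choose $j$ with $\ell^j\le x^{1/(d+1)}<\ell^{j+1}$. The relevant primes with $c(p)\le j$ all divide $\kappa_{j+r+d}$. Since $\kappa_n\le2^{|E|\ell^{dn}}$, this integer has logarithm $O(x^{d/(d+1)})$. An integer at most $e^y$ has $O(y/\log y)$ distinct prime factors, which gives the required bound for these primes.

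The primes with $c(p)>j$ lie in at most $\max(\ell-1,4)$ residue classes modulo $\ell^j$. By the Brun–Titchmarsh inequality, $O(x/(\ell^j\log x))$ of them are at most $x$. ∎

## 6. Proof of Theorem 4

We now write $G$ multiplicatively. Let $*$ be the anti-involution of $\mathbb Z[G]$ induced by $g\mapsto g^{-1}$. In an unramified tower, $\operatorname{Pic}X_Q=\mathbb Z[Q]^V/\mathbb Z[Q]^VM$, using row vectors.

**Lemma 8.** *Let $x,y,z_1,\dots,z_h$ topologically generate $G$. Let $a=a_0+a_1x+a_2y$, where one of the $a_i$ is $\pm R$ and the other two are $\pm1$. Assume that $R$ is a positive integer with $R^2+2>2p(2R+1)+2h$. Put $b=a^*a$. Then there is an unramified $G$-tower over a two-vertex graph with*
$$M=\begin{pmatrix}\Lambda+b&\Lambda-b\\ \Lambda-b&\Lambda+b\end{pmatrix},\qquad\Lambda\equiv\sum_{j=1}^h(2-z_j-z_j^{-1})\pmod p.$$

*Proof.* We have $b=R^2+2+\sum_{i=1}^3b_i(s_i+s_i^{-1})$, where $(s_1,s_2,s_3)=(x,y,x^{-1}y)$ and $\sum|b_i|=2R+1$. Put $w_i=p|b_i|$ for $i\le3$. For $1\le j\le h$ put $s_{3+j}=z_j$, $b_{3+j}=0$ and $w_{3+j}=1$. Set $\Lambda=\sum_iw_i(2-s_i-s_i^{-1})$.

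Take two vertices and the following edges:

- for each $i$, $w_i-b_i$ loops of voltage $s_i$ at each vertex;
- for each $i$, $w_i+b_i$ edges of voltage $s_i$ in each direction between the two vertices;
- $R^2+2-2\sum_i w_i$ edges of trivial voltage between the two vertices.

All these numbers are positive, so every $X_Q$ is connected. Each vertex has degree $R^2+2+2\sum_iw_i$, and the formula for $M$ follows. ∎

### Part (a)

*Choice of $x$ and $y$.* Take a non-abelian solvable subalgebra $\mathfrak s$ of least dimension. It has an ideal $\mathfrak a$ of codimension one, which is abelian by minimality. So there are $\xi\in\mathfrak a$ and $\eta\in\mathfrak s$ with $\nu=[\eta,\xi]\ne0$.

By Lazard's theory [DDMS, Chapters 8 and 9], $G$ is topologically finitely generated and has an open uniform subgroup $\exp L$, where $L$ is a Lie lattice with $[L,L]\subseteq\ell^2L$. Scale $\xi$ and $\eta$ to lie in $L$. Put $x=\exp\xi$, $y=\exp\eta$, and
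$$x_j=y^jxy^{-j}=\exp(e^{j\operatorname{ad}\eta}\xi)\qquad(j\in\mathbb Z_\ell).$$
The $x_j$ topologically generate a closed abelian subgroup $A\subseteq\exp(\mathfrak a\cap L)$, which is normalized by $y$.

Let $k_1$ be maximal with $\nu\in\ell^{k_1}L$. Choose a linear form $\lambda:L\to\mathbb Q_\ell$ with $\lambda(\nu)=1$ and $\lambda(\ell^{k_1}L)\subseteq\mathbb Z_\ell$. Then
$$\Phi(j):=\lambda(\log x_j)-\lambda(\xi)=j+\sum_{k\ge2}\frac{\lambda\big((\operatorname{ad}\eta)^{k-1}\nu\big)}{k!}\,j^k.$$
The coefficient of $j^k$ has $\ell$-adic valuation at least $2(k-1)-(k-1)=k-1$. So $\Phi$ is an isometry of $\mathbb Z_\ell$. In particular, $y^j$ does not commute with $x$ for $j\ne0$. The closed subgroup generated by $x$ and $y$ is therefore $K=A\rtimes y^{\mathbb Z_\ell}$.

*A family of representations.* Let $N>1$ be a power of $\ell$, and let $\epsilon:\mathbb Q_\ell\to\boldsymbol\mu_{\ell^\infty}$ be a homomorphism with kernel $N\mathbb Z_\ell$. Consider the character $\chi=\epsilon\circ\lambda\circ\log$ of $A$. Since $\Phi$ is an isometry, $\chi(x_j)$ depends only on $j$ modulo $N$. As $j$ runs over $\mathbb Z/N$, it runs exactly once through $\chi(x)\boldsymbol\mu_N$.

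Thus $\chi$ extends to $A\rtimes y^{N\mathbb Z_\ell}$ with $\chi(y^N)=1$. Let $\varrho$ be the induced representation of $K$. In the standard basis, $\varrho(y)$ is the matrix of an $N$-cycle, and $\varrho(x)$ is diagonal with entries $\chi(x_j)$.

Put $a=1-Rx-y$, where $R$ is a multiple of $p$ large enough for Lemma 8. Then
$$\det\varrho(a)=\prod_{j\bmod N}\big(1-R\chi(x_j)\big)-1=-R^N\chi(x)^N.$$
The principal minors of size $N-1$ are products of the $p$-adic units $1-R\chi(x_j)$. Hence $\varrho(a)^{-1}$ has an entry of valuation at most $-N$.

*The tower.* Take the tower given by Lemma 8. The map $(u_1,u_2)\mapsto u_1-u_2$ sends $(u_1,u_2)M$ to $2(u_1-u_2)a^*a$. So it induces a homomorphism $\operatorname{Pic}X_Q\to\mathbb Z[Q]/\mathbb Z[Q]a$. This sends the degree-zero class $(1,-1)$ to $2$.

Suppose that $p^k$ kills $\operatorname{Jac}(X_Q)\otimes\mathbb Z_p$ for every $Q$. Choose $Q$ such that $\varrho$ factors through the image $\bar K$ of $K$. Then $2p^k=ua$ for some $u\in\mathbb Z_p[Q]$. Discarding the terms of $u$ outside $\bar K$ preserves this equation. Hence $2p^k\varrho(a)^{-1}$ is integral, so $k+1\ge N$. Since $N$ is arbitrary, this is a contradiction.

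*The equivalence.* If $G$ is solvable and not virtually abelian, its Lie algebra is solvable and non-abelian, so the construction applies. If $G$ is infinite and virtually abelian, it has an open normal subgroup $G_0\cong\mathbb Z_\ell^d$. Every $X_Q$ is then covered by a layer of a $\mathbb Z_\ell^d$-tower over $X_{G/G_0}$, and Theorem 1(b) bounds the exponent. The case of finite $G$ is trivial. ∎

### Parts (b) and (c)

Let $\ell$ and $p$ be odd. Let $x,y$ be the standard generators of the Heisenberg group, and let $z=[x,y]$. Apply Lemma 8 with $h=1$ and $z_1=z$, and with $a$ to be chosen below. Let $Q$ be the Heisenberg group over $\mathbb Z/\ell^n$.

The central idempotent $\ell^{-n}\sum_{i\bmod\ell^n}z^i$ gives a decomposition
$$\mathbb Z_p[Q]=\mathbb Z_p[(\mathbb Z/\ell^n)^2]\times\Omega.$$
The first factor corresponds to the quotient $\mathbb Z_\ell^2$-tower. By Theorem 1, it contributes $P(\ell^n)$ to $v(\kappa_n)$ for large $n$, where $P\in\mathbb Z[t]$ has degree at most $2$.

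Since $p$ is odd, $M$ is conjugate over $\mathbb Z_p$ to $\operatorname{diag}(2\Lambda,2a^*a)$. The element $\Lambda\equiv-z^{-1}(1-z)^2\pmod p$ is a unit in $\Omega$. Right multiplications by $a$ and $a^*$ on $\Omega$ are adjoint for the standard bilinear form, so they have the same determinant. Therefore, for large $n$,
$$v(\kappa_n)=P(\ell^n)+2\sum_{\varrho(z)\ne1}\dim\varrho\cdot v(\det\varrho(a)),\tag{6}$$
where $\varrho$ runs over the irreducible representations of $Q$ with $\varrho(z)\neq1$.

These representations are indexed by the following data:

- an integer $N=\ell^j$ with $1\le j\le n$;
- a primitive $N$-th root of unity $\varrho(z)$;
- scalars $s=\varrho(x^N)$ and $t=\varrho(y^N)$ in $\boldsymbol\mu_{\ell^{n-j}}$.

Each has dimension $N$. The matrix $\varrho(x)$ is diagonal, with the $N$-th roots of $s$ as its entries. The matrix $\varrho(y)$ is a weighted cyclic shift whose weights have product $t$. The list is complete because the squares of the dimensions sum to $\ell^{3n}-\ell^{2n}$. As $N$ is odd,
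$$\det\varrho(a)=a_0^N+a_1^Ns+a_2^Nt.\tag{7}$$

**(b).** Take $a=1-Rx-y$ with $R$ large and $v(R)=1$. The determinant $1-R^Ns-t$ has valuation $N$ if $t=1$, and valuation $0$ otherwise. So the sum in (6) equals
$$\sum_{j=1}^n\varphi(\ell^j)\,\ell^{n-j}\,\ell^{2j}=\frac{\ell^{n+1}(\ell^{2n}-1)}{\ell+1}.$$
This proves (b).

**(c).** Take $\ell=7$, $p=3$ and $a=128-x-y$, which satisfies the inequality in Lemma 8. The determinant (7) is $2^{7N}-s-t$, which is congruent to $-(1+s+t)$ modulo $3$.

Suppose its valuation is positive. Since $3$ is a primitive root modulo $49$, it is inert in every field $\mathbb Q(\boldsymbol\mu_{7^k})$. So $(1+s+t)/3$ is an algebraic integer. It is nonzero, because $1+s+t\equiv3$ modulo the prime above $7$. All its conjugates have absolute value at most $1$, so they all have absolute value $1$. This forces $s=t=1$.

In that case, lifting the exponent gives
$$\operatorname{ord}_3\big(2^{7^{j+1}}-2\big)=1+\operatorname{ord}_3(7^{j+1}-1)=2+\operatorname{ord}_3(j+1).$$
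For each $j$ there are $6\cdot7^{j-1}$ such representations, each of dimension $7^j$. So (6) gives the stated formula.

By that formula, $7^{-2n}\operatorname{ord}_3\kappa_n$ is $O(\log n)$, and it is unbounded along $n=3^k-1$. This rules out the form $\mu7^{3n}+O(7^{2n})$. It also rules out a polynomial in $7^n$ and $n$, since any nonzero such polynomial is asymptotic to a constant times $n^i7^{kn}$ for some integers $i,k\geq0$. ∎
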